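\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,fullpage,booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\compl}[1]{\overline{#1}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\lpath}{\textsc{lpath}}
\DeclareMathOperator{\Cat}{Cat}

\begin{document}

\title{Quantized rational chip-firing by counting chips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Backman, Loehr, and Warrington proved that every equivalence class of
their quantized rational chip-firing model on a complete graph has
exactly one $k$-skeletal configuration. They deduced this from a theory
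of $k$-skeletal lattice paths. We give a short, direct proof, which shows
that the $k$-skeletal configuration is the $k$-stable member of its class
having the most chips. The argument rests on two elementary lemmas and
uses no paths. The enumeration of $k$-skeletal configurations, the duality
between superstable and $0$-skeletal configurations, and the theorems on
$k$-skeletal paths then follow quickly.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This article gives a simpler proof of the main results of Backman, Loehr,
and Warrington~\cite{BLW} on \emph{quantized rational chip-firing}. The
method is to order the configurations in an equivalence class by their
total number of chips. One move changes this total by at most $b$, the
number of non-sink vertices. Conversely, two equivalent stable
configurations whose totals differ by at most $b$ are at most one move
apart. Uniqueness of $k$-skeletal representatives follows once we know
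that firing a maximal legal set preserves $k$-stability.

We recall the model in \S\ref{subsec:model}. The results on configurations,
paths, and the associated group are stated in
\S\S\ref{subsec:kskel}--\ref{subsec:group}, and \S\ref{subsec:related}
compares our argument with earlier ones. The proofs occupy
\S\S\ref{sec:moves}--\ref{sec:paths} and assume no result from the
literature.

\subsection{The Quantized Model for Complete Graphs}
\label{subsec:model}

Throughout, $a$ and $b$ are coprime positive integers and $k$ is an integer
with $0\leq k<b$. The game takes place on a complete graph with a sink and
with non-sink vertices $[b]=\{1,\ldots,b\}$. A \emph{configuration} is a
vector $D\in\Z^b$, and its \emph{total} is $|D|=D(1)+\cdots+D(b)$. We write
$D\geq 0$ when no entry is negative. For $S\subseteq[b]$, let
$\compl{S}=[b]\setminus S$ and let $\ee_S$ be the indicator vector of $S$.
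Put $\ones=\ee_{[b]}$.

Let $S\subseteq [b]$ have size $s>0$. The \emph{cluster-fire move} $\phi_S$
takes $1+\lfloor (b-s)a/b\rfloor$ chips from each vertex of $S$ and gives
$\lfloor sa/b\rfloor$ chips to each vertex of $\compl{S}$. Its inverse is the
\emph{borrow move} $\beta_S$. A move is \emph{legal} on $D\geq 0$ if the
result is again nonnegative, and $S$ \emph{can fire} in $D$ if $\phi_S$ is
legal on $D$. Two configurations are \emph{equivalent} if a finite sequence
of moves, legal or not, leads from one to the other.

A configuration $D\geq 0$ is \emph{$k$-stable} if no set $S$ with
$0<|S|\leq k+1$ can fire in $D$. We say \emph{stable} for $0$-stable and
\emph{superstable} for $(b-1)$-stable. Thus superstable implies $k$-stable,
which implies stable. The largest number of chips that a vertex can hold
without being able to fire is
\[ M=\lfloor (b-1)a/b\rfloor<a, \]
so the stable configurations form the box $\{0,1,\ldots,M\}^b$.

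\subsection{\texorpdfstring{$k$}{k}-Skeletal Chip Configurations}
\label{subsec:kskel}

A $k$-stable configuration is \emph{$k$-skeletal} if no legal borrow move
$\beta_S$ with $S\neq\varnothing$ turns it into another $k$-stable
configuration. Write $\Cat_{a,b}=\frac{1}{a+b}\binom{a+b}{a}$. Our main
target is the following theorem.

\begin{theorem}[{\cite[Thm.~5]{BLW}}]\label{thm:chip}
Let $0\leq k<b$.
\begin{enumerate}
\item Every configuration $D$ is equivalent to exactly one $k$-skeletal
 configuration. When $D\geq 0$, legal moves suffice to reach it.
\item The map $D\mapsto M\ones-D$ sends the superstable configurations
 bijectively onto the $0$-skeletal configurations.
\item The number of $k$-skeletal configurations is $a^{b-1}$.
\item They form $\Cat_{a,b}$ orbits under the action of the symmetric
 group $S_b$ on the vertices.
\end{enumerate}
\end{theorem}

In~\cite{BLW}, part~(b) is stated with $a-1-\lfloor a/b\rfloor$ in place of
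$M$. The two numbers agree for $b>1$, which is the case treated
in~\cite[\S4.5]{BLW}. For $b=1$ the correct constant is $M=0$.

We obtain Theorem~\ref{thm:chip} from an explicit description of the
representatives.

\begin{theorem}\label{thm:extremal}
The $k$-stable configurations in any equivalence class form a finite,
nonempty set, and their totals are distinct.
\begin{enumerate}
\item The one with the fewest chips is the only superstable configuration
 in the class.
\item The one with the most chips is the only $k$-skeletal configuration
 in the class.
\end{enumerate}
\end{theorem}

\begin{example}
Let $a=7$ and $b=5$. The class of $00355$, which is also considered
in~\cite[Ex.~3 and~4]{BLW}, has four stable members.
\begin{center}
\begin{tabular}{lcccc}\toprule
configuration & $22500$ & $44022$ & $00355$ & $55133$\\\midrule
total & $9$ & $12$ & $13$ & $17$\\
largest $k$ for which it is $k$-stable & $4$ & $2$ & $0$ & $0$\\\bottomrule
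\end{tabular}
\end{center}
Reading from the right, the $k$-skeletal member is $55133$ for $k=0$,
$44022$ for $k\in\{1,2\}$, and $22500$ for $k\in\{3,4\}$.
\end{example}

\subsection{\texorpdfstring{$k$}{k}-Skeletal Lattice Paths}
\label{subsec:paths}

Let $\mcP$ be the set of paths from $(0,0)$ to $(a,b)$ made of unit north
and east steps. The \emph{level} of a point $(x,y)$ is $ay-bx$. If $v$ is a
lattice point on $Q\in\mcP$, the \emph{cyclic shift} $Q_v\in\mcP$ lists the
steps of $Q$ after $v$ and then those before $v$. The path $Q$ is
\emph{$k$-skeletal} if it has the following two properties.
\begin{itemize}
\item[(R1)] Each of its last $k+1$ north steps starts at a nonnegative level.
\item[(R2)] No shift $Q_v$ at a point $v$ of positive level satisfies~(R1).
\end{itemize}
In a \emph{labeled path}, the north steps carry the labels $1,\ldots,b$,
increasing upward within each column. Labels travel with their steps under
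shifts and are ignored in (R1) and~(R2).

For $D\geq 0$, the labeled path $\lpath(D)$ starts at the origin and has the
north step labeled $i$ on the line $x=D(i)$. This defines a bijection from
$\{0,\ldots,a\}^b$ to the labeled paths ending at $(a,b)$. If some entry of
$D$ exceeds $a$, then $\lpath(D)$ overshoots $(a,b)$ and by convention is not
$k$-skeletal.

\begin{theorem}[{\cite[Thms.~8 and~25]{BLW}}]\label{thm:paths}
Let $0\leq k<b$.
\begin{enumerate}
\item A configuration $D\geq 0$ is $k$-skeletal exactly when $\lpath(D)$ is.
\item Every path in $\mcP$, and every labeled path in $\mcP$ whose last
 step is east, has a unique $k$-skeletal cyclic shift.
\item The $k$-skeletal paths number $\Cat_{a,b}$, and the labeled ones
 number $a^{b-1}$.
\end{enumerate}
\end{theorem}

\subsection{Group Structure on Chip Configurations}
\label{subsec:group}

Let $\mcG$ be the set of equivalence classes of configurations, and write
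$\Z_a=\Z/a\Z$.

\begin{theorem}[{\cite[Thm.~9]{BLW}}]\label{thm:group}
Let $0\leq k<b$.
\begin{enumerate}
\item Under vector addition, $\mcG$ is a group isomorphic to $\Z_a^{b-1}$.
\item Each class has a nonnegative member.
\item Any two nonnegative members of a class are joined by a sequence of
 legal moves.
\item Each class has exactly one $k$-skeletal member.
\end{enumerate}
\end{theorem}

\subsection{Related Prior Work}
\label{subsec:related}

The model and Theorems~\ref{thm:chip}, \ref{thm:paths}, and~\ref{thm:group}
are due to Backman, Loehr, and Warrington, and theirs is the only earlier
proof we know. It first treats paths~\cite[\S3]{BLW}. It then matches borrow
moves with cyclic shifts at certain ``min-level points'' by a scan along the
path and a case analysis~\cite[\S\S4.2--4.4]{BLW}. Duality requires a separate
geometric argument~\cite[\S4.5]{BLW}, and the group is identified last, using
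uniqueness of superstable representatives~\cite[\S5]{BLW}. Here the group
comes first, directly from its generators. Lemmas~\ref{lem:compare}
and~\ref{lem:maximal} replace the analysis of paths, and duality amounts to
reversing the order of the totals.

Several ingredients are shared with~\cite{BLW}. The formula for a borrow move
and the subgroup $K$ in \S\ref{sec:moves} appear in~\cite[\S5]{BLW}, and the
bound in Lemma~\ref{lem:move}(b) corresponds to the fact that min-level
points have levels $1,\ldots,b$. The test for $k$-stability used in
\S\ref{sec:paths} is~\cite[Lemma~26]{BLW}. Also, \cite[\S3.2]{BLW} selects
the $k$-skeletal \emph{path} as an extreme cyclic shift, which is the path
counterpart of Theorem~\ref{thm:extremal}(b). Our contribution is to prove the
extremal property directly from the firing rule and to derive the other
results from it.

For chip-firing without rounding, $k$-skeletal objects were introduced
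in~\cite{BCLMOW}, following work on hereditary models by Backman~\cite{Bac}
and by Caracciolo, Paoletti, and Sportiello~\cite{CPS}. Extremal descriptions
of superstable and recurrent configurations are well known in that
setting~\cite{BS,GK,NT}. Firing a maximal legal set is familiar from Dhar's
burning algorithm~\cite{Dhar}. The closest precedent we know for
Lemma~\ref{lem:maximal} is an argument of Aval, D'Adderio, Dukes, and
Le~Borgne~\cite[\S2]{ADDL}, who enlarge a legal set until firing it gives a
stable configuration; this is the case $k=0$ without rounding. Finally,
counting modulo the all-ones vector is Pollak's method for parking functions
(see~\cite{Rio}). For rational Catalan numbers and rational parking
functions, see~\cite{Biz,ALW}.

\section{Moves and Equivalence Classes}
\label{sec:moves}

\subsection{Analysis of a Single Move}

The first lemma restates the firing rule without floor functions.

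\begin{lemma}\label{lem:move}
Let $S\subseteq[b]$ have size $s>0$.
\begin{enumerate}
\item $S$ can fire in $D\geq 0$ if and only if $D(i)>(b-s)a/b$ for all
 $i\in S$.
\item $\beta_S(D)=D+a\ee_S-t\ones$, where $t$ is the unique integer with
 $0<as-bt\leq b$. In particular, borrowing raises the total, and firing
 lowers it, by an amount between $1$ and $b$.
\end{enumerate}
\end{lemma}
\begin{proof}
An integer is at least $1+\lfloor x\rfloor$ exactly when it exceeds $x$,
which gives~(a). In~(b) we have $t=\lceil sa/b\rceil-1$, so a vertex of $S$
gains $1+\lfloor a-sa/b\rfloor=a-t$ chips. If $\compl{S}$ is nonempty, then
$b\nmid sa$, so a vertex of $\compl{S}$ loses $\lfloor sa/b\rfloor=t$ chips.
The total changes by $as-bt$.
\end{proof}

\subsection{The Equivalence Classes}
\label{subsec:classes}

By Lemma~\ref{lem:move}(b), every move is a translation by an element of
\[ K=a\Z^b+\Z\ones. \]
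These translations generate $K$, since $\beta_{[b]}$ adds $\ones$ and
$\beta_{\{i\}}$ adds $a\ee_{\{i\}}$ plus a multiple of $\ones$. Hence the
equivalence classes are the cosets of $K$, and
\begin{equation}\label{eq:group}
 \mcG=\Z^b/K\cong\Z_a^b/\langle\ones\rangle\cong\Z_a^{b-1}.
\end{equation}
Repeated use of $\beta_{[b]}$ makes any configuration nonnegative. Given a
sequence of moves between two nonnegative configurations, precede it by $r$
copies of $\beta_{[b]}$ and follow it by $r$ copies of $\phi_{[b]}$. The
endpoints are unchanged, and for large $r$ every move is legal. This proves
parts (a)--(c) of Theorem~\ref{thm:group}.

Let $B=\{0,\ldots,a-1\}^b$, a box containing all stable configurations.
By~\eqref{eq:group}, the members of $B$ equivalent to a given $D\in B$ are
the reductions of $D-t\ones$ modulo $a$ for $1\leq t\leq a$. Explicitly,
they are
\begin{equation}\label{eq:shift}
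 D_t=D+a\ee_S-t\ones,\quad\text{where } S=\{i:D(i)<t\},
 \quad\text{so that } |D_t|-|D|=a|S|-bt.
\end{equation}
Note that $D_a=D$.

\section{\texorpdfstring{$k$}{k}-Skeletal Chip Configurations}
\label{sec:chip}

\subsection{Comparison of Two Stable Configurations}

\begin{lemma}\label{lem:compare}
Let $D$ and $D'$ be distinct, equivalent, stable configurations.
\begin{enumerate}
\item $|D'|\neq|D|$.
\item If $|D'|>|D|$, then $D'$ is not superstable.
\item If $0<|D'|-|D|\leq b$, then $D'=\beta_S(D)$ for some nonempty $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{eq:shift}, $D'=D+a\ee_S-t\ones$ for some set $S$ and some $t$ with
$0<t<a$. Let $s=|S|$. The difference $|D'|-|D|=as-bt$ is nonzero because
$a\nmid bt$. If it is positive, then $s>0$ and every $i\in S$ has
$D'(i)\geq a-t>(b-s)a/b$, so $S$ can fire in $D'$. If it is also at most $b$,
then $D'=\beta_S(D)$ by Lemma~\ref{lem:move}(b).
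\end{proof}

\subsection{Firing a Maximal Set}

\begin{lemma}\label{lem:maximal}
Let $D$ be $k$-stable, and let $S$ be maximal under inclusion among the
nonempty sets that can fire in $D$. Then $F=\phi_S(D)$ is $k$-stable.
\end{lemma}
\begin{proof}
Put $m=a/b$. Suppose a set $T$ with $0<|T|\leq k+1$ can fire in $F$. By
Lemma~\ref{lem:move}(a), $F(i)>m|\compl{T}|$ for all $i\in T$.

Suppose $T$ meets $S$. Each $i\in S\cap T$ lost more than $m|\compl{S}|$
chips when $S$ fired, so
\[ D(i)>m|\compl{T}|+m|\compl{S}|\geq m|\compl{S\cap T}|. \]
Thus $S\cap T$ can fire in $D$, contradicting $k$-stability.

Suppose $T$ is disjoint from $S$. Each $i\in T$ gained at most $m|S|$ chips
when $S$ fired, so
\[ D(i)>m|\compl{T}|-m|S|=m|\compl{S\cup T}|. \]
Each $i\in S$ also has $D(i)>m|\compl{S}|\geq m|\compl{S\cup T}|$. Thus
$S\cup T$ can fire in $D$, contradicting maximality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:extremal}}

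Fix a class and let $X$ be its set of $k$-stable members. This set is finite
because it lies in $B$, and its totals are distinct by
Lemma~\ref{lem:compare}(a). Among the nonnegative members of the class,
choose one with the fewest chips. It is superstable, since firing lowers the
total, and so it lies in $X$. By Lemma~\ref{lem:compare}(b), no other member
of $X$ is superstable. This proves~(a).

The member of $X$ with the most chips is $k$-skeletal, since borrowing raises
the total. Let $D$ be any other member of $X$, and let $D'\in X$ have the
next larger total. By Lemma~\ref{lem:compare}(b), some nonempty set can fire
in $D'$. Firing a maximal such set gives a configuration $F\in X$, by
Lemma~\ref{lem:maximal}. Since $|F|<|D'|$, the choice of $D'$ forces
$|F|\leq|D|$. One firing removes at most $b$ chips, so
\[ 0<|D'|-|D|\leq|D'|-|F|\leq b. \]
By Lemma~\ref{lem:compare}(c), a borrow move takes $D$ to the $k$-stable
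configuration $D'$. This move is legal because $D'\geq 0$. Hence $D$ is not
$k$-skeletal, which proves~(b). \qed

\subsection{Proof of Theorems~\ref{thm:chip} and~\ref{thm:group}}

Theorem~\ref{thm:extremal}(b) contains Theorem~\ref{thm:group}(d), whose
other parts were proved in \S\ref{subsec:classes}. Parts~(a) and~(c) of
Theorem~\ref{thm:chip} are immediate from Theorem~\ref{thm:group}.

For Theorem~\ref{thm:chip}(b), note that $D\mapsto M\ones-D$ is an involution
of the set $\{0,\ldots,M\}^b$ of stable configurations. It maps cosets of $K$
to cosets of $K$ and reverses the order of totals. It therefore exchanges the
stable configurations having the fewest chips in their class with those
having the most. By Theorem~\ref{thm:extremal} with $k=0$, these are the
superstable and the $0$-skeletal configurations, respectively.

For Theorem~\ref{thm:chip}(d), permuting vertices preserves the property of
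being $k$-skeletal. So $D\mapsto D+K$ is an $S_b$-equivariant bijection from
the $k$-skeletal configurations to $\mcG\cong\Z_a^b/\langle\ones\rangle$. An
$S_b$-orbit in this quotient is a $b$-element multiset from $\Z_a$, taken up
to translation. Translation by $t$ adds $bt$ to the sum of the multiset, and
$\gcd(a,b)=1$, so the $a$ translates are distinct. The number of orbits is
therefore $\frac1a\binom{a+b-1}{b}=\Cat_{a,b}$. \qed

\begin{remark}
Let $\mathcal{H}$ be any family of nonempty subsets of $[b]$ that contains
the singletons and is closed under taking nonempty subsets. Define
$\mathcal{H}$-stable and $\mathcal{H}$-skeletal configurations by replacing
the condition $0<|S|\leq k+1$ with $S\in\mathcal{H}$. The proofs of
Lemma~\ref{lem:maximal} and Theorem~\ref{thm:extremal} use only these two
properties of the family. So every class has exactly one
$\mathcal{H}$-skeletal member, even when $\mathcal{H}$ has no symmetry. This
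is an analogue, for the quantized model on a complete graph, of the
uniqueness theorem in~\cite{Bac,CPS}.
\end{remark}

\section{\texorpdfstring{$k$}{k}-Skeletal Lattice Paths}
\label{sec:paths}

It remains to translate Theorem~\ref{thm:extremal} into the language of
paths. The map $\lpath$ identifies $B$ with the labeled paths in $\mcP$
whose last step is east. Erasing labels corresponds to passing to
$S_b$-orbits.

\subsection{Stability and Cyclic Shifts}

\begin{lemma}\label{lem:dictionary}
Let $D\in\{0,\ldots,a\}^b$ and $Q=\lpath(D)$.
\begin{enumerate}
\item $Q$ satisfies {\upshape(R1)} if and only if $D$ is $k$-stable. In
 particular, every path satisfying {\upshape(R1)} ends with an east step.
\item Suppose $D\in B$, and let $v$ be the endpoint of the $t$th east step
 of $Q$. Then $Q_v=\lpath(D_t)$, and $v$ has level $|D_t|-|D|$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $s$th north step from the end of $Q$ starts at $(x,b-s)$, where $x$ is
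the $s$th largest entry of $D$. By Lemma~\ref{lem:move}(a), some $s$-element
set can fire exactly when $x>(b-s)a/b$, that is, when this point has negative
level. Taking $1\leq s\leq k+1$ and recalling that stable configurations lie
in $B$ gives~(a).

In~(b), the labels preceding $v$ form the set $S=\{i:D(i)<t\}$, so
$v=(t,|S|)$ has level $a|S|-bt$. Shifting at $v$ moves the labels in $S$ to
the right by $a-t$ and the other labels to the left by $t$. Both claims now
follow from~\eqref{eq:shift}.
\end{proof}

For $k=b-1$, part~(a) identifies the superstable configurations with the
labeled paths that stay weakly above the diagonal, which are the rational
parking functions.

\subsection{Proof of Theorem~\ref{thm:paths}}

Let $D\geq 0$ and $Q=\lpath(D)$. If $D$ is not $k$-stable, then neither $D$
nor $Q$ is $k$-skeletal, by Lemma~\ref{lem:dictionary}(a) and the convention
on overshooting paths. Suppose $D$ is $k$-stable, so that (R1) holds. Only
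shifts ending with an east step can satisfy~(R1). By
Lemma~\ref{lem:dictionary}(b), these are the paths $\lpath(D')$ with
$D'\in B$ equivalent to $D$, and the shift giving $\lpath(D')$ is made at
level $|D'|-|D|$. So (R2) says that no $k$-stable configuration equivalent to
$D$ has more chips than $D$. By Theorem~\ref{thm:extremal}(b), this says that
$D$ is $k$-skeletal, proving~(a).

The same description of the shifts applies to every $D\in B$. Together
with~(a) and Theorem~\ref{thm:chip}(a), it proves~(b) for labeled paths. An
unlabeled path has a cyclic shift ending with an east step, and the two paths
have the same set of shifts. Labeling this shift arbitrarily reduces the
unlabeled case to the labeled one. Finally, (c) follows from~(a) and
Theorem~\ref{thm:chip}(c),(d). \qed

\end{document}
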